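\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
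\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title[Regularity of Du Bois and $F$-pure rings]{The Castelnuovo-Mumford regularity of Du Bois and $F$-pure rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a graded ideal of a complex polynomial ring $S$, generated in degrees at most $d$, where $d\geq 2$. If $S/I$ is Du Bois, we prove the sharp bound $\reg(S/I)\leq \mathrm{lct}(I)+(d-2)\bight(I)$. In particular, for quadrics the regularity is at most the height. The quadratic case also holds in positive characteristic, with the $F$-pure threshold, when $S/I$ is $F$-pure or $I$ has a squarefree initial ideal. In all these settings, $\reg(S/I)\leq (d-1)\bight(I)$, with equality only for complete intersections. The bounds of Matsuda--Murai, Kiani--Saeedi Madani and LaClair for binomial edge ideals are special cases of our results.
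\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent Let $S$ be a standard graded polynomial ring over a field $K$. The \textbf{regularity} $\reg(M)$ of a finitely generated graded $S$-module $M$ is the largest difference $t-i$ for which $\beta_{i,t}(M)\neq 0$. For ideals generated by quadrics it can be doubly exponential in the number of variables \cite{Koh}. It is far smaller for the quadratic ideals which come from graphs. A much studied example is the \textbf{binomial edge ideal} $J_G$ of a graph $G$ on $[n]$, defined in \cite{HHHKR} and \cite{O}. Its generators are the minors $x_iy_j-x_jy_i$ of a generic $(2\times n)$-matrix indexed by the edges $\{i,j\}$ of $G$.

\begin{Theorem}\label{known}
Let $G$ be a graph on $n$ vertices with at least one edge.
\begin{itemize}
\item[\em (a)] {\em (Matsuda and Murai \cite{MM})} $\reg(S/J_G)\leq n-1$.
\item[\em (b)] {\em (Kiani and Saeedi Madani \cite{KS})} Equality holds only if $G$ is a path.
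\item[\em (c)] {\em (LaClair \cite{LaC})} $\reg(S/J_G)\leq \height J_G$.
\end{itemize}
\end{Theorem}

The inequality in (c) is also true for monomial edge ideals; see \cite{HV}. All of these results are proved through the combinatorics of the graph. The statements, however, can be read without the graph: $n-1$ is the height of the prime ideal of all $2$-minors, and the path gives the complete intersection of that height. Both kinds of edge ideals have squarefree initial ideals, and so they define Du Bois singularities in characteristic zero. This suggests a question. \\

\noindent \textbf{Question~A.} Does Theorem~\ref{known} extend to all ideals of quadrics with Du Bois singularities, and to their analogues in positive characteristic? \\

For smooth varieties, there is a classical bound of the same shape in every degree.

\begin{Theorem}\label{BEL}
{\em (Bertram, Ein and Lazarsfeld \cite{BEL})} Let $X$ be a smooth complex projective variety of codimension $c$, cut out as a scheme by forms of degree at most $d$. Then $\reg(S/I_X)\leq (d-1)c$, and equality holds only for complete intersections.
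\end{Theorem}

Chardin and Ulrich \cite{CU} and de Fernex and Ein \cite{dFE} extended this bound to certain singular schemes, under hypotheses such as being a local complete intersection with rational singularities, or the pair $(\PP^N,cX)$ being log canonical. Edge ideals usually satisfy neither, and they have components of many dimensions. For $F$-pure rings, De Stefani and N\'u\~nez-Betancourt \cite{DN} found a bound with no further hypothesis. Dao, De Stefani and Ma \cite{DDM} gave one for cohomologically full rings, which include the Du Bois rings. These last two bounds are roughly the number of generators times $d$. \\

\noindent \textbf{Question~B.} For Du Bois or $F$-pure rings, can the number of generators be replaced by the codimension? \\

We answer both questions affirmatively. We call $I$ \textbf{mild} if $S/I$ is Du Bois in characteristic zero, or $F$-injective and $F$-full in positive characteristic. This covers all $F$-pure rings and all ideals with a squarefree initial ideal. Unlike the hypothesis of Theorem~\ref{BEL}, it is a condition on the affine cone, including its vertex. We write $\theta(I)$ for the log canonical threshold or the $F$-pure threshold of $I$, and $\bight I$ for the largest height of a minimal prime of $I$. One always has $\theta(I)\leq\height I$. Section~\ref{Preliminaries} collects the definitions and the facts that we use.

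In Section~\ref{threshold}, we answer Question~A. We show in every characteristic that
\[
\reg(S/I)\leq\theta(I)\leq \height I
\]
for a mild ideal $I$ of quadrics (Theorem~\ref{main-quadrics}). If $I$ lies in a graded prime of height $h$ without linear forms, then $\reg(S/I)=h$ only for a complete intersection (Theorem~\ref{one-prime}). Theorem~\ref{known} follows, as does an analogue for maximal minors of any size. Over $\CC$, we also show that $\lfloor\theta(\fa)\rfloor$ is exactly the largest regularity of $S/I$, for $I$ a mild ideal of quadrics inside a given ideal of quadrics $\fa$.

In Section~\ref{higher}, we answer Question~B. Our main result, Theorem~\ref{main}, says that a mild ideal generated in degrees at most $d$, where $d\geq2$, satisfies
\[
\reg(S/I)\leq \theta(I)+(d-2)\bight I
\]
over $\CC$. This is attained for every value of the degree, the height and the big height. In every characteristic we obtain $\reg(S/I)\leq(d-1)\bight I$, with equality only for complete intersections.

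\section{Preliminaries}\label{Preliminaries}

\noindent From now on, $S=K[x_1,\ldots,x_N]$ and $\fm=(x_1,\ldots,x_N)$, where $K$ is either $\CC$ or an algebraically closed field of characteristic $p>0$. In the second case, $q$ denotes a power of $p$. We fix a nonzero proper graded radical ideal $I$, and an ideal $\fa=(f_1,\ldots,f_r)$ with $\sqrt{\fa}=I$, where $f_i$ is a form of degree $d_i$. The main case is $\fa=I$.

For $\sigma\subseteq[r]$, set $f_\sigma=\prod_{i\in\sigma}f_i$ and $d_\sigma=\sum_{i\in\sigma}d_i$. A \textbf{Koszul $j$-cocycle} is an element $(g_\sigma)$ of $\bigoplus_{|\sigma|=j}S(d_\sigma)$ such that $\sum_{i\in\tau}\pm f_ig_{\tau\setminus i}=0$, with the usual signs, whenever $|\tau|=j+1$.

Let
\[
\cE(I)=\{(j,t)~:~\Ext^j_S(S/I,S)_{-t}\neq 0\}.
\]
Every $(j,t)\in\cE(I)$ has $1\leq j\leq N$, and local duality gives
\begin{equation}\label{reg-ext}
\reg(S/I)=\max\{t-j~:~(j,t)\in\cE(I)\}.
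\end{equation}
Let $t$ be the largest shift in the minimal free resolution of $S/I$, and $j$ the last step at which it occurs. Then $(j,t)\in\cE(I)$, since the corresponding dual basis element is a cocycle and not a coboundary. \\

Suppose that $K=\CC$. By a \textbf{log resolution} we mean a projective log resolution $\pi\colon Y\to\Aff^N$ of both $\fa$ and $I$ which is an isomorphism outside $V(I)$. Write $\fa\cO_Y=\cO_Y(-F)$, with
\[
F=\sum_k a_kT_k,\qquad E=\sum_kT_k,\qquad K_{Y/\Aff^N}=\sum_k(A_k-1)T_k,
\]
where the $T_k$ are the components of $\pi^{-1}(V(I))$. Let $v_k$ be the order of vanishing along $T_k$. The \textbf{multiplier ideal} of exponent $\lambda\geq0$ is
\[
\cJ(\fa^\lambda)=H^0\big(Y,\cO_Y(K_{Y/\Aff^N}-\lfloor\lambda F\rfloor)\big)=\{g\in S~:~v_k(g)+A_k>\lambda a_k\text{ for all }k\}.
\]
The higher cohomology of this line bundle is zero, by local vanishing \cite[Theorem~9.4.1]{Laz}.

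Suppose that $\chara K=p$. Let $C_q\colon S\to S$ be the additive map with $C_q(u^qg)=uC_q(g)$ which sends $(x_1\cdots x_N)^{q-1}$ to $1$, and the other monomials with all exponents less than $q$ to $0$. The ideals $C_q(\fa^{\lceil\lambda q\rceil})$ increase with $q$, and their union is the \textbf{test ideal} \cite{BMS}. We denote it by $\cJ(\fa^\lambda)$ as well.

In both cases $\cJ(\fa^\lambda)$ is a graded ideal which decreases as $\lambda$ grows. The \textbf{threshold} of $\fa$ is
\[
\theta(\fa)=\sup\{\lambda~:~\cJ(\fa^\lambda)=S\}.
\]
It is the log canonical threshold $\min_kA_k/a_k$ over $\CC$, and the $F$-pure threshold in characteristic $p$. If $P\supseteq\fa$ is a prime of height $h$, then $PS_P$ has $h$ generators. So Skoda's theorem (\cite[Theorem~9.6.21]{Laz} and \cite{BMS}) gives
\begin{equation}\label{order}
\cJ(\fa^\lambda)\subseteq P^{(\lfloor\lambda\rfloor-h+1)}\qquad\text{for }\lambda\geq h.
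\end{equation}
In particular, $\theta(\fa)\leq\height I$. \\

We use mildness in the following form. Over $\CC$, Schwede \cite{S1} showed that $S/I$ is \textbf{Du Bois} if and only if $\cO_{V(I)}\to R\pi_*\cO_E$ is a quasi-isomorphism. Equivalently,
\begin{equation}\label{DB}
R\pi_*\cO_Y(-E)\cong \widetilde{I}.
\end{equation}
The same criterion holds in any smooth ambient variety. In characteristic $p$, the ring $S/I$ is \textbf{$F$-injective} if Frobenius acts injectively on each $H^i_\fm(S/I)$. It is \textbf{$F$-full} if and only if all the natural maps
\begin{equation}\label{full}
\Ext^j_S(S/I,S)\longrightarrow H^j_I(S)
\end{equation}
are injective \cite[Proposition~2.1 and Corollary~2.2]{DDM}. In that case, the same is true with $S/I^{[q]}$ in place of $S/I$, by the flatness of Frobenius \cite[Corollary~3.5]{DDM}.

Both properties hold when $S/I$ is $F$-pure, and also when $I$ has a squarefree initial ideal \cite{KV}. A squarefree initial ideal persists under reduction modulo large primes, and rings whose reductions are $F$-injective are Du Bois \cite{S2}. Hence an ideal with a squarefree initial ideal is mild in every characteristic. This applies to $J_G$, by \cite[Theorem~2.1]{HHHKR}.

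\section{Regularity and the threshold}\label{threshold}

\noindent In this section, we represent the classes of $\Ext^j_S(S/I,S)$ by polynomials in multiplier or test ideals, and then we bound the degrees of these polynomials from below. The complex in the next proof is a variant of the Skoda complex \cite[Section~9.6.C]{Laz}. See \cite{MP} for the related description of the dual of the Du Bois complex by the Hodge filtration on local cohomology.

\begin{Proposition}\label{cocycle}
Let $I$ be mild, $(j,t)\in\cE(I)$ and $0<\varepsilon<1$. Then there is a nonzero Koszul $j$-cocycle $(g_\sigma)$ in which each $g_\sigma$ is a form of degree $d_\sigma-t$ belonging to $\cJ(\fa^{j-\varepsilon})$.
\end{Proposition}

\begin{proof}
Case (i). Suppose that $K=\CC$. Choose a log resolution which is equivariant for the scaling action of $\CC^*$. After decreasing $\varepsilon$, we have $\lfloor(l-\varepsilon)F\rfloor=lF-E$ for all integers $l$. Set $\cL_l=\cO_Y(K_{Y/\Aff^N}+E-lF)$. The $f_i$ generate the line bundle $\cO_Y(-F)$, so their Koszul complex
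\[
0\longrightarrow\cL_0\longrightarrow\bigoplus_{|\sigma|=1}\cL_1\longrightarrow\bigoplus_{|\sigma|=2}\cL_2\longrightarrow\cdots\longrightarrow\cL_r\longrightarrow0
\]
is exact. For $l\geq1$, the sheaf $\cL_l$ has no higher cohomology, and $H^0(Y,\cL_l)=\cJ(\fa^{l-\varepsilon})$. Thus $H^{j-1}(Y,\cL_0)$ is a quotient of the module of Koszul $j$-cocycles with entries in $\cJ(\fa^{j-\varepsilon})$.

By (\ref{DB}) and Grothendieck duality, $H^{j-1}(Y,\cL_0)\cong\Ext^{j-1}_S(I,S)$, and this module maps onto $\Ext^j_S(S/I,S)$. All these maps are natural, so they commute with the action of $\CC^*$ and preserve degrees. It remains to lift a nonzero class of degree $-t$.

Case (ii). Suppose that $\chara K=p$, and fix $q\geq j/\varepsilon$. Let $\mathbb F$ be the minimal free resolution of $S/I$, and $\mathbb K$ the Koszul complex of $f_1,\ldots,f_r$, with basis $e_\sigma$. Let $\psi\colon\mathbb K\to\mathbb F$ be a graded chain map lifting $S/\fa\to S/I$. We write $^*$ for $\Hom_S(-,S)$. The map (\ref{full}) factors through
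\[
\psi^*\colon\Ext^j_S(S/I,S)\longrightarrow H^j(\mathbb K^*),
\]
so that $\psi^*$ is injective.

Raising all matrix entries to the $q$-th power gives $\psi^{[q]}\colon\mathbb K^{[q]}\to\mathbb F^{[q]}$, where $\mathbb F^{[q]}$ resolves $S/I^{[q]}$. Let $u\colon\mathbb F^{[q]}\to\mathbb F$ lift $S/I^{[q]}\to S/I$, and define $w\colon\mathbb K^{[q]}\to\mathbb K$ by $w(e_\sigma)=f_\sigma^{q-1}e_\sigma$. The maps $u\psi^{[q]}$ and $\psi w$ go from a free complex to a resolution and agree on $H_0$. Hence they are homotopic.

Applying $C_q$ to coordinates gives chain maps $(\mathbb F^{[q]})^*\to\mathbb F^*$ and $(\mathbb K^{[q]})^*\to\mathbb K^*$, and $\psi^*C_q=C_q(\psi^{[q]})^*$. Therefore, on cohomology,
\begin{equation}\label{commute}
\psi^*C_qu^*=C_qw^*\psi^*.
\end{equation}
By duality for the Frobenius map of $S$, the operator $C_qu^*$ on $\Ext^j_S(S/I,S)$ is the Matlis dual of the $q$-th power map on $H^{N-j}_\fm(S/I)$. It is surjective, because $S/I$ is $F$-injective.

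Now take a nonzero class $\alpha$ of degree $-t$, and write $\alpha=C_qu^*(\beta)$. Let $(b_\sigma)$ be a cocycle representing $\psi^*(\beta)$. By (\ref{commute}), the nonzero class $\psi^*(\alpha)$ is represented by the cocycle with entries $C_q(f_\sigma^{q-1}b_\sigma)$. These lie in $\cJ(\fa^{j-\varepsilon})$, since $j(q-1)\geq\lceil(j-\varepsilon)q\rceil$. The component of degree $-t$ of this cocycle still represents $\psi^*(\alpha)$, and it has the required properties.
\end{proof}

The following lemma is used twice, here and in Section~\ref{higher}.

\begin{Lemma}\label{valuation}
Let $K=\CC$, and let $T_k$ be a divisor on a log resolution with $A_k=\theta(\fa)a_k$. Then $v_k(g)\leq a_k\deg g$ for every nonzero polynomial $g\in S$.
\end{Lemma}

\begin{proof}
We work in the space $\CC[[s]]^N$ of arcs. Let $Z$ be the set of arcs along which $\fa$ has order at least $a_k$. We use two facts from \cite[Section~2]{ELM}. First, every irreducible component of $Z$ has codimension at least $\theta(\fa)a_k$. Second, there is an irreducible closed cylinder $C$ of codimension $A_k$ such that, for each $g$, the least order of $g$ along an arc of $C$ is $v_k(g)$.

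We have $C\subseteq Z$, so $C$ is a component of $Z$ by our assumption. Membership in $Z$, and hence in $C$, depends only on the class of an arc modulo $s^{a_k}$. Fix $\gamma\in C$. Then $\gamma+s^{a_k}z\in C$ for all $z\in\CC^N$. Let $e=\deg g$. The coefficient of $s^{a_ke}$ in $g(\gamma+s^{a_k}z)$ is a polynomial in $z$ whose part of degree $e$ is the leading form of $g$. So it is nonzero for some $z$, and $v_k(g)\leq a_ke$.
\end{proof}

\begin{Lemma}\label{degree}
Every nonzero $g\in\cJ(\fa^\lambda)$ satisfies $\deg g\geq\lambda-\theta(\fa)$.
\end{Lemma}

\begin{proof}
Let $e=\deg g$. If $K=\CC$, take $T_k$ as in Lemma~\ref{valuation}. Then $a_ke\geq v_k(g)>\lambda a_k-A_k=a_k(\lambda-\theta(\fa))$.

Let $\chara K=p$. We may assume that $e\leq\lambda$. Write $g=C_q(g')$ with $g'\in\fa^{\lceil\lambda q\rceil}$, and let $x^b$ be a monomial of degree $e$ occurring in $g$. The divided power derivative $\partial^{(b)}g$ is a nonzero constant. We have $\partial^{(b)}C_q=C_q\partial^{(qb)}$, as one checks on monomials from the congruence $\binom{qi+q-1}{ql}\equiv\binom{i}{l}\pmod p$. The operator $\partial^{(qb)}$ has order $qe$, so $\partial^{(qb)}g'\in\fa^{\lceil(\lambda-e)q\rceil}$. Thus $\cJ(\fa^{\lambda-e})=S$, and $\lambda-e\leq\theta(\fa)$.
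\end{proof}

We can now prove the first of our bounds.

\begin{Theorem}\label{main-quadrics}
Let $I$ be mild. For each $(j,t)\in\cE(I)$, there is a $j$-subset $\sigma$ of $[r]$ such that
\begin{equation}\label{taylor}
t\leq\theta(\fa)+\sum_{i\in\sigma}(d_i-1).
\end{equation}
Hence $\reg(S/I)\leq\theta(\fa)+\sum_{i=1}^r\max\{d_i-2,0\}$. In particular, if $\fa$ is generated by quadrics, then
\[
\reg(S/I)\leq\theta(\fa)\leq\height I.
\]
\end{Theorem}

\begin{proof}
By Proposition~\ref{cocycle} and Lemma~\ref{degree}, we have $\max_{|\sigma|=j}d_\sigma-t\geq j-\varepsilon-\theta(\fa)$ for all $0<\varepsilon<1$. This gives (\ref{taylor}), and the rest follows from (\ref{reg-ext}).
\end{proof}

The next lemma will settle the cases of equality.

\begin{Lemma}\label{equality}
Let $I$ be mild, and let $\fa$ be generated by forms of degree $d$. Then $t\leq dj$ for all $(j,t)\in\cE(I)$. If $(j,dj)\in\cE(I)$, then $I$ is generated by a regular sequence of $j$ forms of degree $d$.
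\end{Lemma}

\begin{proof}
We may assume that $f_1,\ldots,f_r$ are linearly independent. The entries of the cocycle in Proposition~\ref{cocycle} have degree $dj-t$, so $t\leq dj$. Suppose that $t=dj$. Then the entries are constants, and some $g_\sigma$ is nonzero. For $i\notin\sigma$, the cocycle condition at $\sigma\cup\{i\}$ would be a nontrivial linear relation among $f_1,\ldots,f_r$. Hence $r=j$.

Since $\cJ(\fa^{j-\varepsilon})=S$, we get $\height\fa\geq\theta(\fa)>j-1$. So $f_1,\ldots,f_j$ is a regular sequence, and $\Ext^j_S(S/I,S)\cong((\fa:I)/\fa)(dj)$. This module is nonzero in degree $-dj$, which means that $1\in\fa:I$. Thus $I=\fa$.
\end{proof}

\begin{Theorem}\label{one-prime}
Let $I$ be mild, let $\fa$ be generated by forms of degree $d\geq2$, and let $P\supseteq I$ be a graded prime of height $h$. Assume that, for every $s\geq1$, all nonzero forms in $P^{(s)}$ have degree greater than $(d-1)s$. Then
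\[
\reg(S/I)\leq(d-1)h,
\]
with equality if and only if $I$ is generated by a regular sequence of $h$ forms of degree $d$. For $d=2$, the assumption holds whenever $P$ contains no nonzero linear form.
\end{Theorem}

\begin{proof}
Let $(j,t)\in\cE(I)$. If $j>h$, then Proposition~\ref{cocycle} and (\ref{order}) give a nonzero form of degree $dj-t$ in $P^{(j-h)}$. Thus $dj-t>(d-1)(j-h)$, that is, $t-j<(d-1)h$. If $j\leq h$, then $t-j\leq(d-1)j\leq(d-1)h$, with equality only for $(j,t)=(h,dh)$. Now apply (\ref{reg-ext}) and Lemma~\ref{equality}. Conversely, such a complete intersection has regularity $(d-1)h$.

For the last statement, let $g\in P^{(s)}$ be a nonzero form of degree at most $s$. It has multiplicity at least $s$ at every point $z\in V(P)$. So $\deg g=s$, and $g(z+x)=g(x)$ for all $z\in V(P)$. If $P$ contains no nonzero linear form, then the cone $V(P)$ spans $K^N$. Hence $g$ is constant, a contradiction.
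\end{proof}

We now return to binomial edge ideals, and to their analogues with more rows.

\begin{Corollary}\label{minors}
{\em (a)} Let $G$ be a graph on $n$ vertices with at least one edge. Then $\reg(S/J_G)\leq\theta(J_G)\leq\height J_G\leq n-1$, and $\reg(S/J_G)=n-1$ only if $G$ is a path.

{\em (b)} Let $I$ be a mild ideal generated by some of the maximal minors of a generic $(m\times n)$-matrix, where $2\leq m\leq n$. Then $\reg(S/I)\leq(m-1)(n-m+1)$, with equality if and only if $I$ is a complete intersection of $n-m+1$ minors.
\end{Corollary}

\begin{proof}
The ideal $P$ of all maximal minors is a prime of height $n-m+1$, and $P^{(s)}=P^s$ for all $s$; see \cite{BV}. So (b) follows from Theorem~\ref{one-prime}, and the inequalities in (a) follow from Theorem~\ref{main-quadrics}.

Suppose that $\reg(S/J_G)=n-1$. By (b), $G$ has $n-1$ edges and $\height J_G=n-1$. By \cite[Section~3]{HHHKR}, we have $\height J_G\leq n+|T|-c(T)$ for all $T\subseteq[n]$, where $c(T)$ counts the components of $G\setminus T$. Taking $T=\emptyset$ shows that $G$ is connected, and hence a tree. Taking $|T|=1$ shows that no vertex has degree more than $2$.
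\end{proof}

Part (b) applies, for example, to the determinantal facet ideals of semi-closed complexes, which have squarefree initial ideals \cite{BSV}.

The threshold can be a better bound than the height even for graphs. Let $G$ be a triangle on $\{1,2,3\}$ with a leaf $i'$ attached to each vertex $i$. Then $\height J_G=5$ and $\reg(S/J_G)=4$; see \cite{LaC}. Where the $x_{i'}$ are invertible, the six functions $x_i$ and $x_iy_{i'}-x_{i'}y_i$ are part of a coordinate system. Give them the weights $1$ and $2$, respectively. The weights add up to $9$, and every generator of $J_G$ has order at least $2$. So $\theta(J_G)\leq9/2$, and our bound gives the exact value.

We close the section by showing that, over $\CC$, no invariant which is monotone under inclusion of ideals gives a better bound for quadrics.

\begin{Corollary}\label{optimal}
Let $K=\CC$, and let $\fa$ be any ideal generated by quadrics with $\theta(\fa)\geq1$. Then $\lfloor\theta(\fa)\rfloor$ is the maximum of $\reg(S/J)$ over all mild ideals $J\subseteq\fa$ generated by quadrics.
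\end{Corollary}

\begin{proof}
For such $J$ we have $\reg(S/J)\leq\theta(J)\leq\theta(\fa)$. Conversely, let $l=\lfloor\theta(\fa)\rfloor$, and let $J$ be generated by general quadrics $g_1,\ldots,g_l\in\fa$. By Bertini's theorem on a log resolution, the pair $(\Aff^N,\sum\dv(g_i))$ is log canonical. Since $g_1\cdots g_l\in J^l$, we get $\theta(J)\geq l$. Thus $J$ is a complete intersection, and $\reg(S/J)=l$.

Let $P$ be a minimal prime of $J$. If $JS_P\neq PS_P$, then $JS_P\subseteq(z_1,\ldots,z_{l-1},z_l^2)$ for some regular system of parameters, and this gives $\theta(J)\leq l-1/2$. So $J$ is radical. Blowing up the generic point of $V(P)$ shows that $V(P)$ is a log canonical center of the pair. A reduced union of log canonical centers is Du Bois \cite[Theorem~1.4]{KK}, so $J$ is mild.
\end{proof}

\section{Regularity and the big height}\label{higher}

\noindent In this section, $\fa$ is generated by forms of degree $d\geq2$, and we put $\theta=\theta(\fa)$ and $c=\bight I$. Inequality (\ref{taylor}) reads $t\leq\theta+(d-1)j$. Our aim is to replace $j$ by $c$. Over $\CC$, we do this with the minimal model program (MMP), for which we follow the terminology of \cite{KM}. The idea of running an MMP in which every extremal ray is positive on some boundary divisor comes from the study of dual complexes by de Fernex, Koll\'ar and Xu \cite{dFKX}.

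For a complex variety $V$, let $\Gr^0H^k_c(V)$ be the zeroth graded piece of the Hodge filtration on $H^k_c(V,\CC)$. If $Y$ is a projective variety and $E\subseteq Y$ is a reduced closed subset, then the Du Bois complex of the pair gives a surjection
\begin{equation}\label{hodge}
H^k(Y,\cI_E)\longrightarrow\Gr^0H^k_c(Y\setminus E).
\end{equation}
It is functorial for morphisms of pairs, and it is bijective when $Y$ is smooth and $E$ is a simple normal crossing divisor; see \cite{Kov} and \cite[Section~6.1]{Kol}. We say that $V$ is \textbf{negligible} if $\Gr^0H^k_c(V)=0$ for all $k$. The empty set is negligible.

\begin{Lemma}\label{step}
Let $(Y,D)$ be a $\QQ$-factorial projective klt pair, $E$ a reduced divisor on $Y$, and $\varphi\colon Y\to Z$ a morphism to a projective variety with $\varphi_*\cO_Y=\cO_Z$. Suppose that $-(K_Y+E+D)$ is $\varphi$-ample. If $Z\setminus\varphi(E)$ is negligible, then so is $Y\setminus E$.
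\end{Lemma}

\begin{proof}
By Kawamata--Viehweg vanishing \cite[Theorem~1-2-5]{KMM}, we have $R^k\varphi_*\cO_Y(-E)=0$ for $k>0$. Also, $\varphi_*\cO_Y(-E)=\cI_{\varphi(E)}$. Hence $H^k(Z,\cI_{\varphi(E)})\cong H^k(Y,\cI_E)$, and this space maps onto $\Gr^0H^k_c(Y\setminus E)$. By the functoriality of (\ref{hodge}), this surjection factors through $\Gr^0H^k_c(Z\setminus\varphi(E))=0$.
\end{proof}

\begin{Proposition}\label{zero}
Let $K=\CC$ and let $I$ be mild. Then $t\leq\theta+(d-1)c$ for all $(j,t)\in\cE(I)$.
\end{Proposition}

\begin{proof}
Assume that $t>\theta+(d-1)c$. We construct a variety $U$ which is not negligible, and then we use the MMP to show that it is negligible.

\medskip
\emph{Step 1. The variety $U$.} Proposition~\ref{cocycle} gives a nonzero form of degree $dj-t$ in $\cJ(\fa^{j-\varepsilon})$. Using the order of vanishing at the origin, we get $dj-t+N>(j-\varepsilon)d$ for all small $\varepsilon$. So $t\leq N$. Put $m=N+1-t$.

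Let $\PP=\Proj S[x_0]$, and let $X\subset\PP$ be defined by $I$. Then $X$ is Du Bois, since its punctured cone is open in $\Spec(S/I)\times\Aff^1$ and is a locally trivial $\CC^*$-bundle over $X$. Let $i=N+1-j$, so that $1\leq i\leq N$. By local duality, the $i$-th local cohomology module of $(S/I)[x_0]$ at the graded maximal ideal is nonzero in degree $-m$. This component embeds in $H^i(\PP,\cI_X(-m))$, which is therefore nonzero.

Let $\pi\colon Y_0\to\PP$ be a log resolution of the ideal sheaves of $\fa$ and $I$ which is an isomorphism outside $X$. We use the notation $F$, $T_k$, $a_k$, $A_k$ of Section~\ref{Preliminaries} for it. Choose general hyperplanes $L_1,\ldots,L_m$, and set
\[
U=\PP\setminus(X\cup L_1\cup\cdots\cup L_m),\qquad E_0=\sum_kT_k+\sum_{l=1}^m\pi^*L_l.
\]
Then $E_0$ is a simple normal crossing divisor with complement $U$. By (\ref{DB}) and the projection formula, $R\pi_*\cO_{Y_0}(-E_0)\cong\cI_X(-m)$. So $U$ is not negligible, by (\ref{hodge}).

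\medskip
\emph{Step 2. A klt pair.} Choose a rational number $\lambda>c$, different from all $A_k/a_k$, such that $t>\theta+(d-1)\lambda$. Put $b_0=d\lambda-t$. Then $b_0<\lambda-\theta$, and $\lambda-\theta>0$ because $\theta\leq c$. So we may choose a rational number $b$ with
\[
\max\{b_0,0\}<b<\lambda-\theta.
\]
Write $\sum_k(\lambda a_k-A_k)T_k=Q_0-Q_0'$, where $Q_0$ and $Q_0'$ are effective without common components. Each $T_k$ occurs in one of them. The divisor $Q'_0$ is $\pi$-exceptional, since $A_k=1<\lambda$ if $T_k$ is not exceptional.

Let $H_0$ be the pullback of the hyperplane class. Take a large number $\ell$ of general forms $g_l\in\fa_d$, and put $D_0=\frac{\lambda}{\ell}\sum_l(\pi^*\dv(g_l)-F)$. Each summand is a general member of a base point free linear system. We have
\begin{equation}\label{first}
K_{Y_0}+E_0+D_0\sim_\QQ b_0H_0-Q_0+Q'_0.
\end{equation}
Let $\Lambda$ be a small rational multiple of a general hypersurface of $\PP$ of large degree, scaled so that $\deg\Lambda=m+b-b_0$. For a small rational $\delta\in(0,1)$ with $(1+\delta)b_0<b$, set
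\[
\Delta_0=\sum_kT_k-\delta(Q_0+Q'_0)+D_0+\pi^*\Lambda.
\]
This divisor is big, has simple normal crossing support, and has coefficients in $(0,1)$. So $(Y_0,\Delta_0)$ is klt, and
\begin{equation}\label{second}
K_{Y_0}+\Delta_0\sim_\QQ bH_0-(1+\delta)Q_0+(1-\delta)Q'_0.
\end{equation}

We claim that $K_{Y_0}+\Delta_0$ is not pseudoeffective. Otherwise, take a rational $b'$ with $b<b'<\lambda-\theta$. Then $b'H_0-(1+\delta)Q_0+(1-\delta)Q'_0$ is big, so its $e$-th multiple has a nonzero section for some $e>0$. As $Q'_0$ is exceptional, this section gives a nonzero form $g\in S[x_0]$ of degree $eb'$ with $\pi^*\dv(g)\geq eQ_0$. Over the chart $\Aff^N=\{x_0\neq0\}$, some $T_k$ satisfies $A_k=\theta a_k$. Its coefficient in $Q_0$ is $a_k(\lambda-\theta)$. Hence
\[
v_k(g|_{x_0=1})\geq ea_k(\lambda-\theta)>a_keb',
\]
which contradicts Lemma~\ref{valuation}. This proves the claim.

\medskip
\emph{Step 3. The MMP over $\PP$.} By \cite[Corollary~1.4.2]{BCHM}, a $(K_{Y_0}+\Delta_0)$-MMP with scaling over $\PP$ ends with a $\QQ$-factorial klt pair $(Y_1,\Delta_1)$ and a morphism $\mu\colon Y_1\to\PP$ such that $K_{Y_1}+\Delta_1$ is $\mu$-nef. The morphism $\mu$ is an isomorphism outside $X$. Here and below, the subscript $i$ denotes the pushforward of a divisor on $Y_0$ to the model $Y_i$. The relations (\ref{first}) and (\ref{second}) hold on each $Y_i$.

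By (\ref{second}), the negative of $(1+\delta)Q_1-(1-\delta)Q'_1$ is $\mu$-nef. The pushforward of this divisor to $\PP$ is effective. The negativity lemma \cite[Lemma~3.39]{KM} now shows that $Q'_1=0$, and that $\Supp Q_1$ is a union of fibers of $\mu$.

Let $B=\frac{\lambda}{\ell}\sum_l\dv(g_l)+\Lambda$. Then
\[
K_{Y_1}+\Delta_1+(1+\delta)Q_1=\mu^*(K_\PP+B),
\]
since the left side is $\QQ$-linearly trivial over $\PP$ and pushes forward to $K_\PP+B$. So $(\PP,B)$ is klt outside $\mu(\Supp Q_1)$. But $B$ has multiplicity at least $\lambda>c$ along each component of $X$, so the pair is not klt there. It follows that $\Supp Q_1=\mu^{-1}(X)$. Therefore $Y_1\setminus E_1\cong U$.

\medskip
\emph{Step 4. The absolute MMP.} By the cone theorem \cite[Theorem~3.7]{KM}, each $(K_{Y_1}+\Delta_1)$-negative extremal ray is spanned by a curve $\Gamma$ with $(K_{Y_1}+\Delta_1)\cdot\Gamma\geq-2N$. Such a curve is not contracted by $\mu$, so $H_1\cdot\Gamma\geq1$. Thus $K_{Y_1}+\Delta_1+2NH_1$ is nef. Since $H_1$ is base point free and $\Delta_1$ is big, we can run a $(K_{Y_1}+\Delta_1)$-MMP with scaling of $H_1$, and it terminates \cite[Corollary~1.4.2]{BCHM}. We obtain models $Y_1,\ldots,Y_\nu$, extremal rays $R_i$, and their contractions $\varphi_i\colon Y_i\to Z_i$. By the claim in Step~2, the last one, $\varphi_\nu$, is a Mori fiber space.

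For each $i$, we have $(K_{Y_i}+\Delta_i)\cdot R_i<0$, and $(K_{Y_i}+\Delta_i+s_iH_i)\cdot R_i=0$ for some $s_i>0$. Hence $H_i\cdot R_i>0$, and (\ref{second}) gives
\[
Q_i\cdot R_i>\frac{b}{1+\delta}\,H_i\cdot R_i>\max\{b_0,0\}\,H_i\cdot R_i.
\]
So $Q_i\cdot R_i>0$, and $-(K_{Y_i}+E_i+D_i)$ is $\varphi_i$-ample by (\ref{first}). The pair $(Y_i,D_i)$ is klt, because $D_i\leq\Delta_i$. Set $V_i=Y_i\setminus E_i$ and $W_i=Z_i\setminus\varphi_i(E_i)$. By Lemma~\ref{step}, if $W_i$ is negligible, then so is $V_i$. Keeping in mind that $\Supp Q_i\subseteq E_i$, we now identify $W_i$.

Case (i). Suppose that $\varphi_i$ is divisorial, with exceptional divisor $T$. Since $T\cdot R_i<0$, some other component of $Q_i$ is positive on $R_i$. It meets every fiber of positive dimension, so its image contains $\varphi_i(T)$. Thus $E_{i+1}=\varphi_i(E_i)$ as sets, and $W_i=V_{i+1}$.

Case (ii). Suppose that $\varphi_i$ is small, with flip $\varphi_i'\colon Y_{i+1}\to Z_i$. Over $Z_i$, the divisor $Q_i$ is $\QQ$-linearly equivalent to a negative multiple of $K_{Y_i}+\Delta_i$. So $-Q_{i+1}$ is $\varphi'_i$-ample, and every curve contracted by $\varphi'_i$ lies in $E_{i+1}$. The fibers of $\varphi'_i$ are connected, and $\varphi'_i(E_{i+1})=\varphi_i(E_i)$. Hence $V_{i+1}$ is the preimage of $W_i$, and $W_i\cong V_{i+1}$ by Zariski's main theorem.

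Case (iii). Suppose that $i=\nu$. Then every fiber of $\varphi_\nu$ has positive dimension, and so it meets $Q_\nu$. Thus $W_\nu=\emptyset$.

By descending induction on $i$, all the $V_i$ are negligible. Since $V_1\cong U$, this contradicts Step~1.
\end{proof}

In positive characteristic we prove a weaker inequality. The argument is that of \cite[Section~4]{DDM}, combined with a containment due to Hochster and Huneke \cite{HH}.

\begin{Proposition}\label{positive}
Let $\chara K=p$ and let $I$ be mild. Then $t\leq dc$ for all $(j,t)\in\cE(I)$.
\end{Proposition}

\begin{proof}
By the flatness of Frobenius, the associated primes of $I^{[q]}$ are the minimal primes $P$ of $I$. For each of them, $IS_P=PS_P$ has at most $c$ generators. Hence $\fa^{cq}\subseteq I^{cq}\subseteq I^{[q]}$.

Flatness also shows that $\Ext^j_S(S/I^{[q]},S)$ is nonzero in degree $-tq$. This module injects into $H^j_I(S)$, by a map which factors through $\Ext^j_S(S/\fa^{cq},S)$. Therefore $tq-j\leq\reg(S/\fa^{cq})$. By \cite{CHT} and \cite{Kod}, there is a constant $e$ with $\reg(S/\fa^s)\leq ds+e$ for all $s$. Dividing by $q$ and letting $q$ grow, we get $t\leq dc$.
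\end{proof}

We have now all the ingredients of the main theorem.

\begin{Theorem}\label{main}
Let $I$ be a mild ideal of big height $c$, and let $\fa$ be a graded ideal with $\sqrt{\fa}=I$ which is generated in degrees at most $d$, where $d\geq2$.
\begin{itemize}
\item[\em (a)] If $K=\CC$, then
\[
\reg(S/I)\leq\theta(\fa)+(d-2)c\leq\height I+(d-2)c,
\]
and $\beta_{i,t}(S/I)=0$ for all $i$ and all $t>\theta(\fa)+(d-1)c$.
\item[\em (b)] In every characteristic, $\reg(S/I)\leq(d-1)c$, with equality if and only if $I$ is generated by a regular sequence of $c$ forms of degree $d$.
\end{itemize}
\end{Theorem}

\begin{proof}
Replacing $\fa$ by the ideal generated by $\fa_d$ preserves the radical and does not increase the threshold. So we may assume that $\fa$ is generated in degree $d$. Let $(j,t)\in\cE(I)$.

(a) By (\ref{taylor}) and Proposition~\ref{zero}, we have $t\leq\theta(\fa)+(d-1)\min\{j,c\}$. Hence $t-j\leq\theta(\fa)+(d-2)c$, and (\ref{reg-ext}) gives the first statement. The second holds because the largest shift in the resolution is the second entry of an element of $\cE(I)$.

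(b) By Lemma~\ref{equality} and Propositions~\ref{zero} and~\ref{positive}, we have $t\leq d\min\{j,c\}$. So $t-j\leq(d-1)c$, with equality only for $(j,t)=(c,dc)$. In that case Lemma~\ref{equality} applies. The converse is clear from the Koszul resolution.
\end{proof}

\medskip
We finish with two remarks on Theorem~\ref{main}. \\

Both bounds in (a) are attained for all $d\geq2$ and all values $1\leq h\leq c$ of the height and the big height. Write $c=c_1+\cdots+c_h$ with $c_i\geq1$, and let
\[
I=\sum_{i=1}^h z_i\,(u_{i1},\ldots,u_{ic_i}),
\]
where the $z_i$ are variables, the $u_{il}$ are squarefree monomials of degree $d-1$, and no variable is used twice. Then $I$ is mild, $\height I=h$ and $\bight I=c$. The quotient by the $i$-th summand has regularity $1+(d-2)c_i$ and largest shift $1+(d-1)c_i$. The summands involve disjoint sets of variables. So $\reg(S/I)=h+(d-2)c$, and the largest shift is $h+(d-1)c$.

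In positive characteristic, we have proved the regularity bound of (a) when $d=2$, by Theorem~\ref{main-quadrics}, and when $\theta(\fa)=c$, by (b). We do not know whether it holds in the remaining cases, since the proof of Proposition~\ref{zero} depends on the MMP and on Kawamata--Viehweg vanishing.

\end{document}
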